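\documentclass[reqno,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,dsfont}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathds{1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[Sparse operators and summation by parts]{Two-Weight Estimates for Sparse Operators via Summation by Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the off-diagonal mixed $A_{pq}^\alpha$--$A_\infty$ estimates of Fackler and Hyt\"onen for sparse operators, for all values of the parameters. The product rule for differences takes the place of stopping cubes and of the two-weight testing theorem, and the only quoted result is Doob's maximal inequality. In the diagonal fractional case the proof gives a smaller bound than the original one.
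\end{abstract}

\maketitle

\section{Introduction}

This note is about the $L^p_\sigma\to L^q_\omega$ norm of the \emph{sparse operators}
\begin{equation*}
  A^{r,\alpha}_{\cS}f=\biggl(\sum_{Q\in\cS}\Bigl(\abs{Q}^{-\alpha}\int_Q\abs{f}\Bigr)^r\one_Q\biggr)^{1/r},
\end{equation*}
which control singular integrals ($r=\alpha=1$), square functions ($r=2$, $\alpha=1$) and fractional integrals ($r=1$, $\alpha<1$). We give an elementary proof of the main theorem of Fackler and Hyt\"onen \cite[Theorem~1.1]{FH18}, in the following slightly stronger form.

\begin{theorem}\label{thm:main}
Let $1<p\le q<\infty$, $0<r<\infty$ and $0<\alpha\le1$. For an $\eta$-sparse family $\cS$ and weights $\omega,\sigma\in A_\infty$ put
\begin{equation*}
  N:=[\omega,\sigma]_{A^\alpha_{pq}(\cS)}:=\sup_{Q\in\cS}N_Q,
  \qquad N_Q:=\abs{Q}^{-\alpha}\omega(Q)^{1/q}\sigma(Q)^{1/p'}.
\end{equation*}
The operator $A^{r,\alpha}_{\cS}(\cdot\,\sigma)\colon L^p_\sigma\to L^q_\omega$ is bounded precisely when $N<\infty$, and
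\begin{equation}\label{eq:main}
  N\le\norm{A^{r,\alpha}_{\cS}(\cdot\,\sigma)}_{L^p_\sigma\to L^q_\omega}\lesssim N\cdot
  \begin{cases}
    [\sigma]_{A_\infty}^{\frac1q}+[\omega]_{A_\infty}^{(\frac1r-\frac1p)_+} & \text{unless $p=q>r$, $\alpha<1$},\\[1ex]
    [\sigma]_{A_\infty}^{\frac1p}[\omega]_{A_\infty}^{\frac1r-\frac1p} & \text{if $p=q>r$, $\alpha<1$}.
  \end{cases}
\end{equation}
Here $x_+=\max(x,0)$, and the implied constant depends only on $p,q,r,\alpha,\eta$.
\end{theorem}

In \cite{FH18}, the second line of \eqref{eq:main} is instead
\begin{equation*}
  [\omega]_{A_\infty}^{\frac1r(1-\frac rp)^2}[\sigma]_{A_\infty}^{\frac1r(1-(1-\frac rp)^2)}
  +[\omega]_{A_\infty}^{\frac1r(1-(\frac rp)^2)}[\sigma]_{A_\infty}^{\frac1r(\frac rp)^2}.
\end{equation*}
Our product is the geometric mean of these two summands, so Theorem~\ref{thm:main} contains the original statement. Only the upper bound is at issue, since the lower one comes from $A^{r,\alpha}_{\cS}(\one_Q\sigma)\ge\abs{Q}^{-\alpha}\sigma(Q)\one_Q$ for $Q\in\cS$.

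The earlier work closest to ours is the following.
\begin{itemize}
\item For $p=q$ and $\alpha=1$, the theorem was proved in \cite{HP13,HL12} when $r=1$ and in \cite{LL16,HL18} for general $r$. The fractional case with $r=1$ and $p<q$ is from \cite{CM13}.

\item The proof in \cite{FH18} follows \cite{HL18}. For $r<p$ it linearizes the operator and invokes the testing theorem of Lacey, Sawyer and Uriarte-Tuero \cite{LSU09}, and for $r\ge p$ it uses principal cubes. Two testing norms are then expanded by a formula of Cascante, Ortega and Verbitsky \cite{COV04} and bounded with the help of Kolmogorov's inequality. The more recent extensions \cite{LLO23,Zha26,GL26} also pass through testing theorems.

\item Zorin-Kranich \cite{ZK19} treats the case $1/p-1/q=1-\alpha$, in a multilinear setting, without quoting a testing theorem. He uses parallel stopping families, the formula of \cite{COV04} and Kolmogorov's inequality.

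\item The short proofs of \cite{CMP12,Moe12} need neither testing nor stopping cubes, but they give one-weight bounds without the $A_\infty$ refinement.
\end{itemize}

Our argument uses no testing theorem, no stopping cubes and no formula for the norm of a dyadic sum. We dualize, replace the averages of the two functions by their running maxima $u$ and $v$, and sum by parts. The two terms in the product rule $\Delta(uv)\le u\,\Delta v+v\,\Delta u$ become, after H\"older's inequality, the two terms in the first line of \eqref{eq:main}. What remains is one numerical packing estimate, which we reduce to a geometric series.

Several ingredients are borrowed. Lemma~\ref{lem:embedding} is essentially the dyadic Carleson embedding theorem, and its combination with H\"older's inequality, which gives the second line of \eqref{eq:main}, is standard. Increments of running maxima are a classical tool for martingales \cite{Dav70}. The product rule does the job of the splitting into two halves in the parallel stopping argument, for which see \cite[Section~6]{Hyt14}. In the packing estimate, the device of trading a small power of the characteristic is from \cite{Hyt14,HL18,FH18}, and sorting cubes by the size of averages of the weights is familiar from \cite{LPR10,HP13}.

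Section~\ref{sec:prelim} fixes the notation, and Sections~\ref{sec:parts} and~\ref{sec:packing} contain the proof. Section~\ref{sec:example}, which is not needed for the proof, shows that the case distinction in \eqref{eq:main} cannot be removed.

\section{Preliminaries}\label{sec:prelim}

Fix a dyadic grid in $\IR^n$. Any two of its cubes are nested or disjoint.

\begin{definition}
A family $\cS$ of dyadic cubes is \emph{$\eta$-sparse}, where $\eta>0$, if one can choose pairwise disjoint measurable sets $E_Q\subseteq Q$, $Q\in\cS$, with $\abs{E_Q}\ge\eta\abs{Q}$.
\end{definition}

Weights are non-negative and locally integrable. We write $w(Q)=\int_Qw$ and $\langle f\rangle^w_Q=w(Q)^{-1}\int_Qfw$. With $M$ the Hardy--Littlewood maximal operator, $w\in A_\infty$ means that
\begin{equation*}
  [w]_{A_\infty}:=\sup_Q\frac1{w(Q)}\int_QM(\one_Qw)<\infty,
\end{equation*}
the supremum being over all axis-parallel cubes.

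\begin{remark}\label{rem:reductions}
In the rest of this section and in Sections~\ref{sec:parts} and~\ref{sec:packing} we assume that
\begin{equation*}
  \cS\text{ is finite},\qquad \sigma(Q)\omega(Q)>0\text{ for all }Q\in\cS,\qquad r\le p.
\end{equation*}
This is enough for the upper bound in \eqref{eq:main}. Infinite families follow by monotone convergence, and cubes with $\sigma(Q)\omega(Q)=0$ do not contribute to the norm. For $r>p$ we have $A^{r,\alpha}_{\cS}f\le A^{p,\alpha}_{\cS}f$, while the asserted bound is the same as for $r=p$.
\end{remark}

From now on the letters $P,Q,R$ denote cubes of $\cS$. The $A_\infty$ condition enters only through the well-known estimate
\begin{equation}\label{eq:Ainfty}
  \sum_{Q\subseteq R}w(Q)\le\frac1\eta\sum_{Q\subseteq R}\int_{E_Q}M(\one_Rw)\le\frac{[w]_{A_\infty}}{\eta}\,w(R).
\end{equation}
We also use Doob's inequality \cite[Theorem~3.2.2]{HNVW16}: for every weight $w$, the dyadic maximal function $M_wf:=\sup_Q\langle\abs{f}\rangle^w_Q\one_Q$ satisfies
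\begin{equation}\label{eq:Doob}
  \norm{M_wf}_{L^s_w}\le s'\norm{f}_{L^s_w},\qquad 1<s\le\infty.
\end{equation}

\section{Estimates for the Operator Norm via Summation by Parts}\label{sec:parts}

We first bound the operator norm in terms of the numbers
\begin{equation}\label{eq:tau}
  \tau_Q:=\abs{Q}^{-\alpha r}\sigma(Q)^r\omega(Q)=N_Q^r\,\sigma(Q)^{r/p}\omega(Q)^{1-r/q}.
\end{equation}

\begin{proposition}\label{prop:parts}
Let the \emph{packing constant} $\cK$ be the least number such that
\begin{equation}\label{eq:K}
  \sum_{Q\subseteq R}\tau_Q\le\cK\,\sigma(R)^{r/p}\omega(R)^{1-r/q}\qquad\text{for all }R\in\cS.
\end{equation}
Then
\begin{equation}\label{eq:sum}
  \norm{A^{r,\alpha}_{\cS}(\cdot\,\sigma)}^r_{L^p_\sigma\to L^q_\omega}\lesssim\cK\bigl([\sigma]_{A_\infty}^{r/q}+[\omega]_{A_\infty}^{1-r/p}\bigr).
\end{equation}
If $p=q$, then also
\begin{equation}\label{eq:product}
  \norm{A^{r,\alpha}_{\cS}(\cdot\,\sigma)}^r_{L^p_\sigma\to L^p_\omega}\lesssim N^r[\sigma]_{A_\infty}^{r/p}[\omega]_{A_\infty}^{1-r/p}.
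\end{equation}
\end{proposition}

The proof needs some notation and one lemma. Call a non-negative sequence $u=(u_Q)_{Q\in\cS}$ \emph{monotone} if $u_Q\ge u_R$ whenever $Q\subseteq R$. For such a sequence put
\begin{equation*}
  u^*:=\max_Qu_Q\one_Q,\qquad \Delta u_Q:=u_Q-u_{\widehat Q}\ge0,
\end{equation*}
where $\widehat Q$ is the smallest cube of $\cS$ strictly containing $Q$, and $u_{\widehat Q}:=0$ if there is no such cube. Telescoping gives $u_Q=\sum_{R\supseteq Q}\Delta u_R$ and $u^*=\sum_R\Delta u_R\one_R$. Hence, for any numbers $c_Q$ and any weight $w$,
\begin{equation}\label{eq:Abel}
  \sum_Qc_Qu_Q=\sum_R\Delta u_R\sum_{Q\subseteq R}c_Q,
  \qquad
  \int u^*w=\sum_R\Delta u_R\,w(R).
\end{equation}
The lemma says that summing a monotone sequence costs a power of $[w]_{A_\infty}$, whereas summing its increments does not. All $\ell^s$ norms are taken over $\cS$.

\begin{lemma}\label{lem:embedding}
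Let $u$ be monotone, $w\in\{\sigma,\omega\}$ and $1\le s\le t\le\infty$. Then
\begin{align}
  \norm{\Delta u_Q\,w(Q)^{1/s}}_{\ell^s}&\le\norm{u^*}_{L^s_w},\label{eq:increments}\\
  \norm{u_Q\,w(Q)^{1/s}}_{\ell^t}&\le\bigl([w]_{A_\infty}/\eta\bigr)^{1/t}\norm{u^*}_{L^s_w}.\label{eq:values}
\end{align}
\end{lemma}

\begin{proof}
As $\Delta u_Q\le u_Q\le u^*$ on $Q$, every term of both sequences is at most $\norm{u^*}_{L^s_w}$. This settles the case $s=\infty$, and it proves \eqref{eq:values} for $t=\infty$. For $s<\infty$ we apply \eqref{eq:Abel} to the monotone sequence $u^s$. The inequality $(x-y)^s\le x^s-y^s$ for $x\ge y\ge0$ gives
\begin{equation*}
  \sum_R(\Delta u_R)^sw(R)\le\sum_R\Delta(u^s)_R\,w(R)=\norm{u^*}^s_{L^s_w},
\end{equation*}
which is \eqref{eq:increments}. By \eqref{eq:Ainfty},
\begin{equation*}
  \sum_Qu_Q^s\,w(Q)=\sum_R\Delta(u^s)_R\sum_{Q\subseteq R}w(Q)\le\frac{[w]_{A_\infty}}\eta\norm{u^*}^s_{L^s_w},
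\end{equation*}
which is \eqref{eq:values} for $t=s$. For $s<t<\infty$ use $\norm{x}_{\ell^t}\le\norm{x}_{\ell^s}^{s/t}\norm{x}_{\ell^\infty}^{1-s/t}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:parts}]
Put $s=p/r$ and $t=q/r$, so that $1\le s\le t<\infty$ and $1<t'\le s'\le\infty$. Take $f,g\ge0$ with $\norm{f}_{L^p_\sigma}=\norm{g}_{L^{t'}_\omega}=1$, and define the monotone sequences
\begin{equation*}
  u_Q:=\max_{R\supseteq Q}\,(\langle f\rangle^\sigma_R)^r,\qquad v_Q:=\max_{R\supseteq Q}\,\langle g\rangle^\omega_R.
\end{equation*}
Then $u^*=(M_\sigma f)^r$ and $v^*=M_\omega g$, so $\norm{u^*}_{L^s_\sigma}\le(p')^r$ and $\norm{v^*}_{L^{t'}_\omega}\le t$ by \eqref{eq:Doob}. By the duality of $L^t_\omega$ and $L^{t'}_\omega$, it suffices to bound
\begin{equation*}
  \int\bigl(A^{r,\alpha}_{\cS}(f\sigma)\bigr)^rg\,\omega
  =\sum_Q\tau_Q(\langle f\rangle^\sigma_Q)^r\langle g\rangle^\omega_Q
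  \le\sum_Q\tau_Qu_Qv_Q.
\end{equation*}
The sequence $uv$ is monotone, and
\begin{equation*}
  \Delta(uv)_R=u_R\,\Delta v_R+v_{\widehat R}\,\Delta u_R\le u_R\,\Delta v_R+v_R\,\Delta u_R.
\end{equation*}
We apply \eqref{eq:Abel} and \eqref{eq:K}, then H\"older's inequality, and then Lemma~\ref{lem:embedding}:
\begin{align*}
  \sum_Q\tau_Qu_Qv_Q
  &\le\cK\sum_R(u_R\,\Delta v_R+v_R\,\Delta u_R)\,\sigma(R)^{1/s}\omega(R)^{1/t'}\\
  &\le\cK\,\norm{u_R\,\sigma(R)^{1/s}}_{\ell^t}\,\norm{\Delta v_R\,\omega(R)^{1/t'}}_{\ell^{t'}}\\
  &\qquad+\cK\,\norm{\Delta u_R\,\sigma(R)^{1/s}}_{\ell^s}\,\norm{v_R\,\omega(R)^{1/t'}}_{\ell^{s'}}\\
  &\lesssim\cK\bigl([\sigma]_{A_\infty}^{1/t}+[\omega]_{A_\infty}^{1/s'}\bigr).
\end{align*}
This is \eqref{eq:sum}. If $p=q$, then $s=t$, and \eqref{eq:tau}, H\"older's inequality and \eqref{eq:values} give
\begin{equation*}
  \sum_Q\tau_Qu_Qv_Q\le N^r\norm{u_Q\,\sigma(Q)^{1/s}}_{\ell^s}\norm{v_Q\,\omega(Q)^{1/s'}}_{\ell^{s'}}
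  \lesssim N^r[\sigma]_{A_\infty}^{1/s}[\omega]_{A_\infty}^{1/s'},
\end{equation*}
which is \eqref{eq:product}.
\end{proof}

\section{An Estimate for the Packing Constant}\label{sec:packing}

It remains to compare $\cK$ with $N^r$. The $A_\infty$ condition plays no role in this step.

\begin{proposition}\label{prop:packing}
Suppose that $r<q$, and that $p<q$ or $\alpha=1$. Then $\cK\lesssim N^r$.
\end{proposition}

\begin{proof}
Fix $R\in\cS$. Both $\sum_{Q\subseteq R}\tau_Q$ and $N^r\sigma(R)^{r/p}\omega(R)^{1-r/q}$ are homogeneous of degree $r$ in $\sigma$ and of degree $1$ in $\omega$. We may therefore assume that $\sigma(R)=\omega(R)=\frac12$, and must show that $\sum_{Q\subseteq R}\tau_Q\lesssim N^r$.

For any real $\theta\le r$ we have $N_Q^r\le N^{r-\theta}N_Q^\theta$, so \eqref{eq:tau} gives
\begin{equation*}
  \tau_Q\le N^{r-\theta}\abs{Q}^{-\alpha\theta}\,\sigma(Q)^{\frac rp+\frac\theta{p'}}\,\omega(Q)^{1-\frac rq+\frac\theta q}.
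\end{equation*}
If $\abs{\theta}$ is small, the exponents of $\sigma(Q)$ and $\omega(Q)$ are positive, because $0<r<q$. Moreover, their sum then satisfies
\begin{equation*}
  1+\theta+(r-\theta)\Bigl(\frac1p-\frac1q\Bigr)\ge1+\alpha\theta.
\end{equation*}
Indeed, this is clear if $\alpha=1$, and if $p<q$ the inequality is strict at $\theta=0$. Fix $\varepsilon=\varepsilon(p,q,r,\alpha)\in(0,r]$ so that these statements hold for $\theta=\pm\varepsilon$. Put $\mu=\sigma+\omega$ and $\lambda=N^{1/\alpha}$. For $Q\subseteq R$ we have $\sigma(Q),\omega(Q)\le\mu(Q)\le1$, and hence
\begin{equation}\label{eq:two-sided}
  \tau_Q\le N^{r-\theta}\abs{Q}^{-\alpha\theta}\mu(Q)^{1+\alpha\theta}
  =N^r\mu(Q)\Bigl(\frac{\mu(Q)}{\lambda\abs{Q}}\Bigr)^{\alpha\theta},\qquad\theta=\pm\varepsilon.
\end{equation}

For $k\in\IZ$, let $\cS_k$ consist of the cubes $Q\subseteq R$ with $2^k\lambda\le\mu(Q)/\abs{Q}<2^{k+1}\lambda$. With $P$ running over the maximal cubes of $\cS_k$, which are disjoint, sparseness gives
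\begin{equation*}
  \sum_{Q\in\cS_k}\mu(Q)\le\frac{2^{k+1}\lambda}\eta\sum_{Q\in\cS_k}\abs{E_Q}
  \le\frac{2^{k+1}\lambda}\eta\sum_P\abs{P}\le\frac2\eta\sum_P\mu(P)\le\frac2\eta.
\end{equation*}
On $\cS_k$ we use \eqref{eq:two-sided} with $\theta=-\varepsilon$ if $k\ge0$ and with $\theta=\varepsilon$ if $k<0$. This yields
\begin{equation*}
  \sum_{Q\subseteq R}\tau_Q\le\frac{2N^r}\eta\sum_{k\in\IZ}2^{(1-\abs{k})\alpha\varepsilon}\lesssim N^r.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Recall from Remark~\ref{rem:reductions} that we may take $r\le p$. If $p<q$, or if $p=q>r$ and $\alpha=1$, then \eqref{eq:sum} and Proposition~\ref{prop:packing} give the first line of \eqref{eq:main}. In the remaining cases $p=q$, and we use \eqref{eq:product}. For $r=p$ it bounds the norm by a multiple of $N[\sigma]_{A_\infty}^{1/q}$, which gives the first line again. For $r<p$ and $\alpha<1$ it is the second line.
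\end{proof}

\section{The Diagonal Fractional Case}\label{sec:example}

We close with an example on the real line, for $p=q>r$ and $\alpha<1$.

\begin{proposition}
Let $1<p=q<\infty$, $0<r<p$ and $0<\alpha<1$. For every integer $m\ge1$ there are a $\frac12$-sparse family $\cS$ and a weight $w$ on $\IR$ with
\begin{equation*}
  [w,w]_{A^\alpha_{pp}(\cS)}\le3,\qquad[w]_{A_\infty}\lesssim m,\qquad
  \norm{A^{r,\alpha}_{\cS}(\cdot\,w)}_{L^p_w\to L^p_w}\gtrsim m^{1/r}.
\end{equation*}
\end{proposition}

These weights attain the second line of \eqref{eq:main} up to a constant. The first line would give $m^{1/p}+m^{1/r-1/p}=o(m^{1/r})$, so it fails in this range.

\begin{proof}
We construct nested sets $C_k$, each consisting of $2^{\lfloor\alpha k\rfloor}$ dyadic intervals of length $2^{-k}$. Start from $C_0=[0,1)$. To pass from $C_k$ to $C_{k+1}$, keep both halves of each interval if $\lfloor\alpha(k+1)\rfloor>\lfloor\alpha k\rfloor$, and only the left half otherwise. Let $\cS$ consist of the intervals of the stages $k<m$ that lose their right half. These right halves are disjoint, so $\cS$ is $\frac12$-sparse. Every point of $C_m$ lies in $m-\lfloor\alpha m\rfloor\ge(1-\alpha)m$ intervals of $\cS$.

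Let $w=1+\abs{C_m}^{-1}\one_{C_m}$. As $1\le w\le2^{m+1}$, the weak $(1,1)$ bound for $M$ gives, for every interval $I$,
\begin{equation*}
  \int_IM(\one_Iw)\le\abs{I}+\int_1^{2^{m+1}}\abs{\{M(\one_Iw)>y\}}\,dy\lesssim m\,w(I).
\end{equation*}
Thus $[w]_{A_\infty}\lesssim m$. An interval $Q\in\cS$ of stage $k$ has $w(Q)=2^{-k}+2^{-\lfloor\alpha k\rfloor}$, so that $1\le\abs{Q}^{-\alpha}w(Q)\le3$. The upper bound is the first claim. For $f=\one_{[0,1)}$, the lower bound gives $A^{r,\alpha}_{\cS}(fw)\ge((1-\alpha)m)^{1/r}$ on $C_m$. Since $w(C_m)\ge1$ and $\norm{f}_{L^p_w}=2^{1/p}$, the last claim follows.
\end{proof}

\end{document}
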